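\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\title{Euler characteristics of the universal Picard stack in every weight}
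\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kannan expressed the $\bbS_n$-equivariant weight-$k$ Euler characteristics of the universal Picard stack $\Pic_{g,n}$ as a limit of a transform of those of $\M_{g,n}$, and evaluated the limit for $k=0$. We evaluate it for every $k$. In each genus $g\geq2$ and each weight, the generating functions for both spaces are finite expressions in inhomogeneous power sums and logarithms, and one is obtained from the other by a substitution. We then give a formula for all $g$ and $n$ at once, as a finite sum over hypertrees whose only input in each weight is a finite list of integers. It yields the large-genus asymptotics of the Euler characteristic of $\Pic_{g,n}$ in every weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $2g-2+n>0$, and let $\Pic_{g,n}\to\M_{g,n}$ be the universal Jacobian over $\mathbb C$. Our results hold equally for line bundles of any degree $d$, since the cohomology is independent of $d$ \cite{PPSW}. For a stack $Y$ with an action of $\bbS_n$, put
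\[
\chi_k^{\bbS_n}(Y)=\sum_i(-1)^i\ch_n\big(\gr^W_kH^i_c(Y,\QQ)\big)\in\hat\Lambda=\QQ[\![p_1,p_2,\dots]\!],
\]
where $\ch_n$ is the Frobenius characteristic, and write $\chi_k(Y)$ for the underlying integer. Set
\[
\J_g^k=\sum_n\chi_k^{\bbS_n}(\Pic_{g,n}),\qquad \Z_g^k=\sum_n\chi_k^{\bbS_n}(\M_{g,n}),\qquad P_j=1+p_j.
\]
The main theorem of \cite{K} states that
\begin{equation}\label{eq:K}
\sum_{i\geq0}\J_g^{k-2i}=\lim_{x\to1}\,(1-x)\,\Z_g^k\big|_{P_j\mapsto P_j/(1-x^j)} .
\end{equation}
Kannan evaluates the limit for $k=0$, using the formula for $\Z_g^0$ in \cite{CFGP}, and suggests that $k=2$ may be accessible through \cite{PW2}. For general $k$ no such formula for $\Z_g^k$ is available. We show that the limit can nevertheless be evaluated in every weight. Define
\[
L_j=\sum_{r\geq1}\frac{\mu(r)}{r}\log P_{jr}\in\hat\Lambda .
\]

\begin{main}\label{thm:rule}
Let $g\geq2$ and $k\geq0$. Then $\Z_g^k$ is, in a unique way, a finite $\QQ$-linear combination of monomials
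\[
\prod_jP_j^{a_j}\prod_{j\leq k}L_j^{b_j},\qquad a_j\in\mathbb Z,\quad b_j\geq0,\quad \sum_ja_j\leq1,\quad\sum_jjb_j\leq k .
\]
The series $\sum_{i\geq 0}\J_g^{k-2i}$ is obtained from it by keeping the monomials with $\sum a_j=1$ and substituting
\[
P_j\mapsto P_j/j,\qquad L_j\mapsto L_j+1 .
\]
\end{main}

For $k=0$ this is the rule of \cite[Corollary 2]{K}. The vanishing of $\chi_0(\Pic_{g,n})$ for $n>g+1$, observed there, is the first case of the following.

\begin{maincor}\label{cor:num}
For $g\geq2$, the series $\sum_n\chi_k(\Pic_{g,n})t^n/n!$ is a polynomial in $t$ and $\log(1+t)$, of degree at most $g+1$ in $t$ and at most $k$ in $\log(1+t)$.
\end{maincor}

Our second theorem computes $\J_g^k$ without passing through $\Z_g^k$. Let $q=w^2$ and
\[
\J=\sum_{g,k}\hbar^{g-1}w^k\J_g^k,\qquad \frac{\J}{1-q}=\sum_kw^k\K_k .
\]
Thus $\K_k$ collects the left sides of \eqref{eq:K}. Let $\B$ be defined like $\J$, but with ordinary cohomology in place of $H_c^*$ and with new variables $z_j$ in place of $p_j$. Let $\Psi_\ell$ be the ring map sending $w,\hbar,p_j,z_j$ to $w^\ell,\hbar^\ell,p_{j\ell},z_{j\ell}$. The operator $\Li=\sum_\ell\ell^{-2}\Psi_\ell$ has inverse $\sum_\ell\mu(\ell)\ell^{-2}\Psi_\ell$. Put
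\[
\sfS=\sum_kw^k\sfS_k=\frac{\B}{1-q}+\frac{(z_1-p_1)^2}{2\hbar(1-q)^2}+\frac{z_2-p_2}{2\hbar(1-q^2)},\qquad R=\sum_kw^kR_k=\Li(\sfS-\sfS_0),
\]
and
\begin{gather*}
D_\ell=\sum_{d\mid\ell}\mu(\ell/d)\,\frac{\ell}{d}\,\hbar^{\ell-d}P_d,\qquad
M_d=\sum_{r\geq1}\frac{\mu(r)}{r}\log D_{dr},\qquad z_d^0=M_d-\hbar^d,\\
X_\ell=\exp\sum_{r\geq1}\frac{z_{\ell r}}{r},\qquad
\partial_\ell=\sum_{d\mid\ell}\mu(\ell/d)\,\frac d\ell\,\frac{\partial}{\partial z_d}.
\end{gather*}
At $z=z^0$ we have $X_\ell=(1-\hbar^\ell)D_\ell$. A \emph{hypertree} on $\{1,\dots,m\}$ is a set $T$ of subsets, each of size at least two, whose incidence graph is a tree; for $m=1$ it is empty. Take $m$ copies $z^{(1)},\dots,z^{(m)}$ of the variables $z$, and for $I\in T$ put
\[
\nabla_I=-(|I|-2)!\sum_{\ell\geq1}\Big(\frac{\ell^2\hbar^\ell}{D_\ell}\Big)^{|I|-1}\prod_{i\in I}\partial_\ell^{(i)} .
\]
Finally, let $\V$ be the local system with fiber $H^1(C,\QQ)$ over a curve $C$, and let $S_\lambda$ denote a Schur functor.

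\begin{main}\label{thm:closed}
We have
\begin{equation}\label{eq:closed}
\Li\Big(\sum_{k>0}w^k\K_k\Big)=\sum_{m\geq1}\frac1{m!}\sum_{T}\Big(\prod_{I\in T}\nabla_I\Big)R(z^{(1)})\cdots R(z^{(m)})\Big|_{z^{(1)}=\dots=z^{(m)}=z^0},
\end{equation}
where $T$ runs over the hypertrees on $\{1,\dots,m\}$. Only the terms with $m\leq k/2$ contribute in weight $k$. Each $R_k$ is a polynomial in $z_d$, $X_d$, $p_d$, $\hbar^{\pm1}$ and $(1-\hbar^d)^{-1}$ for $d\leq k$. It is given explicitly, by Lemma \ref{lem:vertex}, in terms of the finitely many integers
\begin{equation}\label{eq:input}
\sum_r(-1)^r\dim\gr_i^WH^r(\M_h,S_\lambda\V),\qquad |\lambda|\leq i\leq k,\quad 2\leq 2h\leq3k+1,
\end{equation}
where $\M_1$ means $\M_{1,1}$.
\end{main}

So, in each weight, finitely many integers determine $\chi_k^{\bbS_n}(\Pic_{g,n})$ for all $g$ and $n$. Inserting known values gives the following; see also Table \ref{table}.

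\begin{maincor}\label{cor:low}
For $g\geq2$ we have $\J_g^k=0$ when $k=1,3,5,7,9$, and
\begin{align*}
\J_g^0+\J_g^2&=[\hbar^g]\;P_1\Big(\hbar^2-\frac{1-\hbar}{2}\big(M_1^2+2M_1+M_2\big)\Big),\\
\J_g^{11}&=-2\,[\hbar^{g-1}]\;(1-\hbar)\,P_1\,s_{1^{10}}(z^0).
\end{align*}
Here $s_\lambda(z)$ is the Schur function with $p_j$ replaced by $z_j$.
\end{maincor}

The leading behavior in large genus can be found in all the other weights too, without knowing the remaining integers \eqref{eq:input}.

\begin{main}\label{thm:asym}
Fix $n,j\geq0$. As $g\to\infty$,
\begin{align*}
\chi_{2j}(\Pic_{g,n})&\sim-\,2^{g-1}g^{n-2}\cdot\frac1{j!}\Big(\frac{g\log g}{4}\Big)^j,\\
\chi_{2j+11}(\Pic_{g,n})&\sim-\,2^{g-11}g^{n-1}\,\frac{(\log g)^9}{9!}\cdot\frac1{j!}\Big(\frac{g\log g}{4}\Big)^j .
\end{align*}
In particular, for fixed $n$ and $k$, we have $\chi_k(\Pic_{g,n})\neq0$ for all large $g$ if and only if $k\notin\{1,3,5,7,9\}$.
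\end{main}

\subsection{Remarks on the formulas}
A geometric explanation of the weight-zero rule is asked for in \cite[\S1.1]{K}, and our proof gives one in all weights. Each monomial in Theorem \ref{thm:rule} comes from a stable graph $\Gamma$ with an automorphism $\tau$. Passing to the Picard stack introduces the factor $\det(1-\tau\mid H^1(\Gamma))$, the Lefschetz number of $\tau$ on the tropical Jacobian. This factor is zero unless $\Gamma/\tau$ is a tree, which means $\sum a_j=1$, and then it equals $\prod j^{-a_j}$.

We do not compute the integers \eqref{eq:input} beyond the cases needed for Corollary \ref{cor:low}. They cannot be avoided: the relation between $\J$ and $\B$ in Proposition \ref{prop:legendre} is unitriangular in $2g-2+n$, so the $\J_g^i$ with $i\leq k$ determine them in turn.

Theorem \ref{thm:asym} contrasts with the case of $\M_g$, whose Euler characteristics in weights $0$ and $11$ grow superexponentially \cite{Bor,CLPW}.

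\subsection{Techniques}
We write the compactly supported Euler characteristic of a local system on $\M_{g,n}$ as a sum over stable graphs of Euler characteristics of \emph{ordinary} cohomology (Proposition \ref{prop:boundary}). Ordinary cohomology with coefficients of weight $r$ has no weights below $r$, and this is the source of all the finiteness above. For the Picard stack only tree quotients survive, so the graph sum is a Legendre transform. We solve it exactly at $w=0$ and expand around the solution. The proofs do not use \eqref{eq:K}.

\subsection{Related work}
The shape of $\Z_g^k$ in Theorem \ref{thm:rule} is due to Chan--Faber--Galatius--Payne \cite{CFGP} for $k=0$ and to Payne--Willwacher \cite{PW2} for $k=2$. Payne and Willwacher also give a generating function for $k=11$ \cite{PW11}. Their formulas offer another route to Corollary \ref{cor:low}; as a check, applying the rule of Theorem \ref{thm:rule} to the formula of \cite{PW2} reproduces our formula in weight two. Procedures for computing the Hodge--Deligne polynomials of $\Pic_{g,n}$ from those of moduli spaces of curves appear in \cite[Proposition E]{KS} and \cite[\S3.5]{PPSW}.

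Several ideas are borrowed. Sums over automorphisms are used in \cite{Gor,CFGP}. Their treatment by Wick's formula, and the Legendre transform in genus zero, come from \cite{GK}. Combining the formula of \cite{GK} with Poincar\'e duality goes back to Getzler and Faber (see the history in \cite{CFGP}) and is used in \cite{BFP,BCPS}. Kiem \cite{Kiem} organizes the Hodge--Deligne polynomials of $\Mbar_{g,n}$ by unmarked stable graphs. The exterior algebra of the limit mixed Hodge structure of a nodal curve is studied in \cite{MSV}. The operator $\Li$ is familiar from the quasi-classical limits of \cite{KoSo}.

\section{Symmetric functions and stable graphs}

\subsection{Plethystic notation}
For a variation of Hodge structure $\mathbb W$ on $Y$, write
\[
\e(Y,\mathbb W)=\sum_{i,k}(-1)^iw^k\,[\gr_k^WH^i(Y,\mathbb W)],
\]
and define $\e_c$ likewise. When $\bbS_n$ acts we take Frobenius characteristics. The class of $\QQ(-1)$ is $q$. Put $\sigma(f)=\exp\sum_\ell\Psi_\ell(f)/\ell$, so that $\sigma(L_1)=P_1$ and $\sigma(z_1)=X_1$. Let $s_\lambda[f]$ be the Schur function with $p_j$ replaced by $\Psi_j(f)$. We also use $\sigma$ in the $\lambda$-ring of variations of Hodge structure, where the Cauchy identity reads
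\begin{equation}\label{eq:cauchy}
\sigma(-\mathbb Wf)=\sum_\lambda(-1)^{|\lambda|}S_{\lambda'}(\mathbb W)\,s_\lambda[f].
\end{equation}
In particular $\sigma(-\V)=\sum_i(-1)^i\bigwedge^i\V$ is the class of the cohomology of the Jacobian.

By Getzler's formula \cite{Get}, the compactly supported cohomology of the ordered configuration spaces of the fibers of a smooth proper family of curves has generating function $\sigma((1+q-\V)L_1)$. Hence, for $g\geq2$,
\begin{equation}\label{eq:getzler}
\sum_kw^k\Z_g^k=\e_c\big(\M_g,\sigma((1+q-\V)L_1)\big),\qquad
\sum_kw^k\J_g^k=\e_c\big(\M_g,\sigma((1+q-\V)L_1)\,\sigma(-\V)\big).
\end{equation}

\subsection{Graphs with an automorphism}
Our stable graphs have unlabeled legs, which automorphisms may permute. For $\tau\in\Aut(\Gamma)$, let $\Aut(\Gamma,\tau)$ be its centralizer, and let $p(\tau)$ be the product of $p_\ell$ over the cycles of $\tau$ on the legs, where $\ell$ is the length of the cycle. Define
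\[
a_j=\#\{j\text{-cycles on vertices}\}+\#\{j\text{-cycles on edges}\}-\#\{j\text{-cycles on half-edges}\},
\]
where legs are not counted among the half-edges.

\begin{lem}\label{lem:graph}
Let $\Gamma$ be connected, and let $H=H^1(\Gamma,\QQ)$.
\begin{enumerate}
\item The trace of $\tau$ on $\sigma((1-H)f)$ is $\prod_j\Psi_j(\sigma(f))^{a_j}$.
\item We have $\sum a_j\leq1$, with equality exactly when $\Gamma/\tau$ is a tree. In that case $0\leq a_1\leq1+\dim H$.
\item The trace of $\tau$ on $\sigma(-(1+q)H)$ is $(1-q)\prod_j\big(j(1-q^j)\big)^{-a_j}$ if $\Gamma/\tau$ is a tree, and is zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
By cellular cochains, $1-H$ is the virtual permutation representation on vertices plus edges minus half-edges. A $j$-cycle contributes $\exp\sum_r\Psi_{jr}(f)/r=\Psi_j\sigma(f)$ to the trace, which gives (1). Similarly,
\begin{equation}\label{eq:det}
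\det(1-x\tau\mid H)=(1-x)\prod_j(1-x^j)^{-a_j}.
\end{equation}
The order of vanishing at $x=1$ gives $1-\sum a_j=\dim H^\tau=b_1(\Gamma/\tau)$. Next, $a_1=1-\tr(\tau\mid H)\leq1+\dim H$ is the Euler characteristic of the fixed set of $\tau$. The fixed set embeds in $\Gamma/\tau$, so it is a forest when $\Gamma/\tau$ is a tree. This proves (2). The trace in (3) is the product of the values of \eqref{eq:det} at $x=1$ and $x=q$.
\end{proof}

Let $E$ be the set of edges of $\Gamma$, and put $\M_\Gamma=\prod_v\M_{g_v,n_v}$. On $\M_\Gamma$ we have the $\Aut(\Gamma)$-equivariant variations
\[
\U=\bigoplus_v\V_v,\qquad \V_\Gamma=H\oplus\U\oplus H^\vee(-1).
\]
Then $\V_\Gamma$ is the associated graded of the limit mixed Hodge structure of $\V$ along the stratum of $\Gamma$. Its class is $(1+q)H+\U$.

\begin{prop}\label{prop:boundary}
For any Schur functor $F$,
\[
\e_c(\M_{g,n},F(\V))=\sum_{(\Gamma,\tau)}\frac{p(\tau)}{|\Aut(\Gamma,\tau)|}\,\det(q-\tau\mid\QQ^E)\,\tr\big(\tau\mid\e(\M_\Gamma,F(\V_\Gamma))\big).
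\]
The sum is over isomorphism classes of pairs in which $\Gamma$ is a connected stable graph of genus $g$ with $n$ legs.
\end{prop}

\begin{proof}
Let $j\colon\M_{g,n}\to\Mbar_{g,n}$ be the inclusion and $\mathbb W=F(\V)^\vee$. The boundary has normal crossings, and $\mathbb W$ has unipotent local monodromy. We use the standard description of $Rj_*\mathbb W$ along a stratum $Y$ (\cite[2.30 and \S3]{Sai}, see also \cite{CKS}). Let $\pi\colon N\to Y$ be the normal bundle with the hyperplanes of the boundary branches removed. Then $(Rj_*\mathbb W)|_Y$ is, compatibly with weights, $R\pi_*$ of the limit variation of mixed Hodge structure on $N$. Locally this is the Koszul complex of the monodromy logarithms.

For the stratum of $\Gamma$, the associated graded of the limit variation is $\pi^*F(\V_\Gamma)^\vee$, because limits commute with tensor operations. The fibers of $\pi$ are tori $(\mathbb C^*)^E$, so $R^r\pi_*\QQ=\bigwedge^r(\QQ^E)(-r)$. By the projection formula, $(Rj_*\mathbb W)|_Y$ has class $F(\V_\Gamma)^\vee\cdot\sigma(-q\QQ^E)$. Since $\Mbar_{g,n}$ is proper, we may add up over the strata to get
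\[
\e(\M_{g,n},\mathbb W)=\sum_{(\Gamma,\tau)}\frac{p(\tau)}{|\Aut(\Gamma,\tau)|}\,\det(1-q\tau\mid\QQ^E)\,\tr\big(\tau\mid\e_c(\M_\Gamma,F(\V_\Gamma)^\vee)\big).
\]
Replace $w$ by $w^{-1}$ and multiply by $q^{3g-3+n}$. The proposition follows from Poincar\'e duality on $\M_{g,n}$ and on each $\M_\Gamma$, which has dimension $3g-3+n-|E|$.
\end{proof}

\subsection{Ordinary cohomology in low weight}
If $Y$ is smooth and $\mathbb W$ is pure of weight $r$, then $H^i(Y,\mathbb W)$ has weights at least $i+r$. Put
\[
y=\frac1q\sum_{r\geq1}\frac{\mu(r)}{r}\log(1+q^rz_r)=z_1-qs_2(z)+\cdots,\qquad A_h[f]=\e(\M_h,\sigma(-\V f)),
\]
again with $\M_1=\M_{1,1}$. By \eqref{eq:cauchy} and the weight bound, $A_h[f]$ is, modulo $w^{k+1}$, a linear combination of the $s_\lambda[f]$ with $|\lambda|\leq k$. For $2h\leq3k+1$ its coefficients are the integers \eqref{eq:input}, up to sign. Define
\[
B_0=\frac{\sigma((1+q)y)}{1-q^2},\qquad B_1=\sigma((1+q)y)A_1[y],\qquad B_h=\sigma((1+q)y)A_h[y+1]\quad(h\geq2).
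\]

\begin{lem}\label{lem:vertex}
We have
\begin{equation}\label{eq:S}
\sfS=\frac{1}{\hbar(1-q)}\sum_{h\geq0}\hbar^hB_h-\frac{P_1z_1}{\hbar(1-q)^2}+C,
\end{equation}
where
\[
C=\frac1\hbar\Big(\frac{p_1^2}{2(1-q)^2}-\frac{p_2}{2(1-q^2)}-\frac1{(1-q)(1-q^2)}\Big)-\frac1{1-q}.
\]
The coefficient of $w^k$ in $B_h$ is $X_1$ times a polynomial in $z_1,\dots,z_k$, and $B_h|_{w=0}=X_1$. If $2h\geq3k+2$, then
\begin{equation}\label{eq:stable}
B_h\equiv\sigma\Big(\frac{z_1}{(1-q)^2}\Big)\,(1-q)\prod_{d\geq1}(1-q^d)^{-d-2}\pmod{w^{k+1}}.
\end{equation}
\end{lem}

\begin{proof}
Poincar\'e duality turns Getzler's series into $\sigma((1+q-\V)y)$. So for $h\geq2$,
\begin{equation}\label{eq:ord}
\sum_n\e(\M_{h,n})=\sigma((1+q)y)A_h[y],\qquad\sum_n\e(\Pic_{h,n})=B_h .
\end{equation}
The space of $n$ distinct points on the universal elliptic curve is $\Pic^1_{1,n}$, so the genus-one part of $\B$ is $B_1-1$. For $n\geq3$, the configuration space of $\mathbb P^1$ is a $\mathrm{PGL}_2$-torsor over $\M_{0,n}$, and $\e(\mathrm{PGL}_2)=1-q^2$. So the genus-zero part of $\B$ is $\hbar^{-1}$ times the series $B_0$ with its terms of degree at most two removed. These terms are
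\[
\frac1{1-q^2}+\frac{z_1}{1-q}+\frac{z_1^2}{2(1-q)}+\frac{z_2}{2(1+q)} .
\]
Substituting in the definition of $\sfS$ gives \eqref{eq:S}.

The coefficient of $q^r$ in $y$ has degree $r+1$, where $\deg z_j=j$. Hence the coefficients of $w^k$ in $\sigma(y-z_1)$, in $A_h[y]$ and in $A_h[y+1]$ are polynomials of degree at most $k$. Since $\sigma((1+q)y)=X_1\,\sigma(y-z_1)(1+qz_1)$, the second claim follows.

In degrees $i$ with $3i\leq2h-2$, the ring $H^*(\M_{h,n},\QQ)$ is freely generated by the classes $\kappa_1,\kappa_2,\dots$ and $\psi_1,\dots,\psi_n$ \cite{MW,Loo,Bol,RW}. Weights at most $k$ occur only in degrees at most $k$. So for $2h\geq3k+2$, \eqref{eq:ord} gives
\[
A_h[y]\equiv\sigma\Big(\frac{q+z_1}{1-q}-(1+q)y\Big)\pmod{w^{k+1}},\qquad z_1=\frac{\sigma(qy)-1}{q}.
\]
The $\Psi_j(y)$ are formal coordinates over $\QQ[\![w]\!]$, and both sides are polynomial in them modulo $w^{k+1}$. We may therefore replace $y$ by $y+1$, which replaces $z_1$ by $(z_1+1)/(1-q)$. This gives \eqref{eq:stable}.
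\end{proof}

Formula \eqref{eq:stable} reflects the stable cohomology of the Picard stack found in \cite{ERW}.

\begin{lem}\label{lem:low}
We have $\sfS_k=0$ for odd $k\leq9$, and $\sfS_{11}=-2X_1s_{1^{10}}(z)$. Moreover
\[
\sfS_2=\frac{X_1}{\hbar}\Big((1+\hbar)z_1-s_2(z)+\frac{1+\hbar^2(2z_1+1)+\hbar^3}{1-\hbar}\Big)-\frac{2P_1z_1}{\hbar}+[w^2]C .
\]
\end{lem}

\begin{proof}
The group $H^k(\Mbar_{h,n},\QQ)$ vanishes for odd $k\leq9$ \cite{AC,BFP}, and for $k=11$ when $h\neq1$ \cite{CLP}. By the weight spectral sequence, $\e(\M_{h,n})$ has no odd powers of $w$ below $w^{13}$ when $h\geq2$. By \eqref{eq:ord}, neither has $A_h$.

By Eichler--Shimura, $H^1(\M_{1,1},\Sym^r\V)$ is zero unless $r$ is even and positive. It then consists of a class of weight $2r+2$ and a part of weight $r+1$, whose dimension is twice that of the space of cusp forms of weight $r+2$. So the first odd term of $A_1[f]$ is $-2w^{11}s_{1^{10}}[f]$, and $A_1[f]\equiv1+qs_2[f]$ modulo $w^3$. This proves the first two claims.

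For $h\geq2$ we have $H^1(\M_{h,n},\QQ)=0$, and $W_2H^2(\M_{h,n},\QQ)$ has as a basis the $\psi_i$, together with $\kappa_1$ if $h\geq3$ \cite{AC}. Since $\sigma((1+q)y)\equiv X_1(1+q(z_1-s_2(z)))$ modulo $w^3$, \eqref{eq:ord} gives $A_h[f]\equiv1+q(\epsilon_h+s_2[f])$, where $\epsilon_2=0$ and $\epsilon_h=1$ for $h\geq3$. Hence $[w^2]B_h/X_1$ equals $z_1-s_2(z)$ for $h=0$, equals $z_1$ for $h=1$, and equals $2z_1+1+\epsilon_h$ for $h\geq2$. Now apply \eqref{eq:S}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The substitution rule}

\begin{proof}[Proof of Theorem \ref{thm:rule}]
Apply Proposition \ref{prop:boundary}, with $n=0$, to \eqref{eq:getzler}. We have $1+q-\V_\Gamma=(1+q)(1-H)-\U$. Put
\[
Q_j=\Psi_j\sigma(qL_1)=\exp\sum_{r\geq1}q^{jr}L_{jr}/r .
\]
By Lemma \ref{lem:graph}(1) and \eqref{eq:cauchy},
\begin{equation}\label{eq:Z}
\sum_kw^k\Z_g^k=\sum_{(\Gamma,\tau)}\frac{\det(q-\tau\mid\QQ^E)}{|\Aut(\Gamma,\tau)|}\prod_j(P_jQ_j)^{a_j}\sum_\lambda(-1)^{|\lambda|}\tr\big(\tau\mid\e(\M_\Gamma,S_{\lambda'}\U)\big)\,s_\lambda[L_1].
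\end{equation}
There are finitely many pairs $(\Gamma,\tau)$. Since $\U$ is pure of weight one, the term indexed by $\lambda$ is divisible by $w^{|\lambda|}$. Also $s_\lambda[L_1]$ is a polynomial in the $L_j$ of degree $|\lambda|$, where $\deg L_j=j$. Together with Lemma \ref{lem:graph}(2), this shows that $\Z_g^k$ has the stated form.

For uniqueness, note that the $L_j$ are formal coordinates on $\hat\Lambda$ and that $\log P_j=\sum_rL_{jr}/r$. Fix $N$ and a prime $r>N$. For $i,j\leq N$, the coordinate $L_{ir}$ occurs in $\log P_j$ exactly when $j\mid i$. So the linear forms $L_1,\dots,L_N,\log P_1,\dots,\log P_N$ are independent. It follows that the $L_j$ and $P_j$ are algebraically independent.

For $\sum_kw^k\J_g^k$, the coefficients acquire the extra factor $\sigma(-\V_\Gamma)=\sigma(-\U)\,\sigma(-(1+q)H)$. The first factor replaces $s_\lambda[L_1]$ by $s_\lambda[L_1+1]$ in \eqref{eq:Z}. By Lemma \ref{lem:graph}(3), the second removes the pairs with $\sum a_j<1$. In the others it replaces $P_j$ by $P_j/j$ and $Q_j$ by $Q_j/(1-q^j)$, and multiplies the result by $1-q$. The substitution $L_i\mapsto L_i+1$ sends $Q_j$ to $Q_j/(1-q^j)$ and $s_\lambda[L_1]$ to $s_\lambda[L_1+1]$. So the stated rule turns \eqref{eq:Z} into $(1-q)^{-1}\sum_kw^k\J_g^k$.
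\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:num}]
Set $p_1=t$ and $p_j=0$ for $j>1$. Then $L_1=\log(1+t)$, while $P_j=1$ and $L_j=0$ for $j>1$. By Lemma \ref{lem:graph}(2), the surviving monomials have $0\leq a_1\leq g+1$.
\end{proof}

\subsection{A Legendre transform}
Give $\hbar$ degree $2$, give $p_j$ and $z_j$ degree $j$, and give $w$ degree $0$. We work with series completed in this degree. Put $\Omega=\Li(\B/(1-q))$ and
\[
c_j=j^2\hbar^j(1-q^j)^2,\qquad
\phi_j=\begin{cases}2\hbar^{j/2}(1-q^j)&j\text{ even},\\0&j\text{ odd},\end{cases}\qquad
\Phi=\Omega+\sum_{j\geq1}\frac{(z_j-p_j+\phi_j)^2}{2c_j}.
\]
Every monomial of $\Omega$ has positive degree. One that involves $z_j$ has degree at least $j/3$, because $2g-2+n\geq n/3$. By iteration, the critical point equations $z_j=p_j-\phi_j-c_j\,\partial\Omega/\partial z_j$ have a unique solution with $z_j-p_j+\phi_j$ of order at least $4j/3$, and $\Phi$ converges there.

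\begin{prop}\label{prop:legendre}
The critical value of $\Phi$ is $\Li(\J/(1-q))$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:boundary} to $\sigma(-\V)$, for all $g$ and $n$, and use Lemma \ref{lem:graph}(3). We have $\e(\M_\Gamma,\sigma(-\U))=\bigotimes_v\e(\Pic_{g_v,n_v})$ and $g-1=|E|+\sum_v(g_v-1)$, and a cycle of $\ell$ edges contributes $q^\ell-1$ to $\det(q-\tau\mid\QQ^E)$. So $\J/(1-q)$ is the sum, over connected pairs $(\Gamma,\tau)$ with $\Gamma/\tau$ a tree, of $1/|\Aut(\Gamma,\tau)|$ times a product of one factor for each $\tau$-orbit:
\begin{itemize}
\item $\ell^{-1}\Psi_\ell\big(\hbar^{g_v-1}\tr(\tau^\ell\mid\e(\Pic_{g_v,n_v}))/(1-q)\big)$ for an orbit of $\ell$ vertices containing $v$;
\item $p_\ell$ for an orbit of $\ell$ legs;
\item $-c_\ell/\ell$ for an orbit of $\ell$ edges whose half-edges form two orbits;
\item $-\phi_{2\ell}$ for an orbit of $\ell$ edges whose half-edges form one orbit.
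\end{itemize}

Now allow $\Gamma$ to be disconnected, still requiring $\Gamma/\tau$ to be a tree. If $\Gamma$ has $r$ components, then $\tau$ permutes them cyclically. Such a pair, with a chosen component $\Gamma_0$, is equivalent to the connected pair $(\Gamma_0,\tau^r)$. Forgetting the choice contributes a factor $1/r$. All orbit lengths are multiplied by $r$, so the product of local factors is $r^{-\sum a_j}\Psi_r=r^{-1}\Psi_r$ applied to that of $(\Gamma_0,\tau^r)$. The enlarged sum is therefore $\Li(\J/(1-q))$.

We compute it a second time by cutting all the edges. Call legs and half-edges flags, and let $z_j$ mark an orbit of $j$ flags. An orbit of $\ell$ vertices with a chosen vertex is equivalent to one vertex with a permutation of its flags, and a $d$-cycle of this permutation gives an orbit of $\ell d$ flags. So the generating function of a single vertex orbit is $\sum_\ell\ell^{-2}\Psi_\ell(\B/(1-q))=\Omega$.

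To rebuild $\Gamma$ we glue flags equivariantly. An orbit of $j$ flags can be left as legs, with weight $p_j$. If $j$ is even, it can be glued to itself in exactly one way, with weight $-\phi_j$. It can also be glued to another orbit of length $j$ in $j$ ways, with total weight $-c_j$. The gluings of the last kind form a graph on the vertex orbits which is homotopy equivalent to $\Gamma/\tau$. Our sum is thus the sum over Feynman trees whose vertices are the derivatives of $\Omega$ at $z=p-\phi$ and whose propagators are $-c_j$. This is the usual tree expansion of the critical value of $\Phi$.
\end{proof}

\subsection{Expansion in the weight}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
We have $R_k=\sum_{\ell\mid k}\ell^{-2}\Psi_\ell\sfS_{k/\ell}$. The description of $R_k$ follows from Lemma \ref{lem:vertex}, where \eqref{eq:stable} makes the sum over large $h$ a geometric series. By Lemma \ref{lem:low}, $R$ is divisible by $w^2$, which gives the bound $m\leq k/2$.

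To prove \eqref{eq:closed} we work modulo a fixed power of $w$; the sums over $\ell$ below then converge in the degree. Expanding the squares shows that $\Phi$ agrees term by term with $\Li(\sfS)$, except for the terms $\phi_j^2/2c_j$, which involve neither $z$ nor $w$. Thus $\Phi=\Phi_0+R$, where $\Phi_0=\Phi|_{w=0}$ has the same derivatives as $\Li(\sfS_0)$. By Lemma \ref{lem:vertex},
\[
\sfS_0=\frac{X_1}{\hbar(1-\hbar)}-\frac{P_1z_1}{\hbar}+(\text{terms independent of }z).
\]
Use the coordinates $\xi_\ell=\log X_\ell$. Then $z_d=\sum_r\mu(r)\xi_{dr}/r$ and $\partial/\partial\xi_\ell=\partial_\ell$, and
\[
\partial_\ell\Phi_0=\frac{e^{\xi_\ell}}{\ell^2\hbar^\ell(1-\hbar^\ell)}-W_\ell,\qquad W_\ell:=\frac{D_\ell}{\ell^2\hbar^\ell}.
\]
So the critical point $\xi^0$ of $\Phi_0$ is given by $X_\ell=(1-\hbar^\ell)D_\ell$, that is, by $z=z^0$. The critical value of $\Phi_0$ is $\Li(\K_0)$, by Proposition \ref{prop:legendre}. Writing $\xi=\xi^0+x$, we get
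\[
\Phi=\Li(\K_0)+\sum_\ell W_\ell(e^{x_\ell}-1-x_\ell)+R(\xi^0+x).
\]
The function $W_\ell(e^x-1-x)$ is the critical value in $\eta$ of $G_\ell(\eta)-\eta x$, where
\[
G_\ell(\eta)=-\eta-(W_\ell-\eta)\log(1-\eta/W_\ell)=-\sum_{s\geq2}(s-2)!\,W_\ell^{1-s}\,\frac{\eta^s}{s!}.
\]
By Proposition \ref{prop:legendre}, the left side of \eqref{eq:closed} is therefore the critical value in $(x,\eta)$ of
\[
R(\xi^0+x)+\sum_\ell G_\ell(\eta_\ell)-\sum_\ell\eta_\ell x_\ell .
\]
The propagator joins $x_\ell$ to $\eta_\ell$ and has weight one, so the tree expansion runs over bipartite trees. The black vertices carry derivatives of $R$ at $z^0$. A white vertex has a label $\ell$, valence $s\geq2$ and weight $-(s-2)!\,W_\ell^{1-s}$. Numbering the $m$ black vertices turns such a tree into a hypertree, and summing over the labels gives \eqref{eq:closed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
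By Lemma \ref{lem:low}, $R_k=0$ for odd $k\leq9$, while $R_2=\sfS_2$ and $R_{11}=\sfS_{11}$. So $\K_k=0$ for odd $k\leq9$, and only $m=1$ contributes to \eqref{eq:closed} in weights $2$ and $11$. Thus $\K_2=\sfS_2(z^0)$ and $\K_{11}=\sfS_{11}(z^0)$. Substituting $X_1=(1-\hbar)P_1$ and $z_d=M_d-\hbar^d$ gives the formula for $\J_g^{11}$, and
\[
\K_2=\frac{P_1}{\hbar}\Big(1+\hbar+\hbar^2-\frac{1-\hbar}{2}(M_1^2+2M_1+M_2)\Big)+[w^2]C .
\]
The last term affects only genus $0$ and $1$.
\end{proof}

\subsection{Large genus}
We will need Kannan's weight-zero formula in resummed form. With $\Theta_\ell=D_\ell/P_\ell$, it says that
\begin{equation}\label{eq:zero}
\Li(\K_0)=\sum_{\ell\geq2}\frac{P_\ell}{\ell^2\hbar^\ell}\big(\Theta_\ell-1-\Theta_\ell\log\Theta_\ell\big)\quad\text{in positive powers of }\hbar .
\end{equation}
Indeed, the expression in parentheses is $\sum_{r\geq1}(-1)^r(\Theta_\ell-1)^{r+1}/(r(r+1))$. Its multinomial expansion gives the sum in \cite[Corollary 2]{K} without the coprimality condition, and the terms with greatest common divisor $c$ make up $c^{-2}\Psi_c\K_0$.

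\begin{proof}[Proof of Theorem \ref{thm:asym}]
Specialize $p_1=t$ and $p_j=0$ for $j>1$, and put
\[
\delta=D_2=1-2\hbar(1+t),\qquad u=\log(1/\delta).
\]

\emph{The singularity.} For $\ell\geq2$ and $|\hbar|\leq1$ we have
\begin{equation}\label{eq:bound}
|D_\ell-1|\leq(1+|t|)\,|\hbar|^{\ell/2}\big(2+\ell^2|\hbar|^{\ell/6}\big).
\end{equation}
At $t=0$ and $|\hbar|\leq1/2$ we have $|D_3-1|\leq3/4$ and $|D_4-1|\leq1/2$. For $\ell\geq5$, the difference $D_\ell-1$ has at most $\ell/2$ terms, each of size at most $2^{1-\ell/2}$, so $|D_\ell-1|\leq\ell\,2^{-\ell/2}<1$. We can therefore choose $1/2<\rho<2^{-1/2}$ and a small $\varepsilon>0$ such that $\sup_{\ell\neq2}|D_\ell-1|<1$ on $|\hbar|\leq\rho$, $|t|\leq\varepsilon$.

Let $\cO$ be the ring of holomorphic functions on $0<|\hbar|<\rho$, $|t|<\varepsilon$ with at most a pole along $\hbar=0$. At $z^0$ we have
\[
z_1\in u/2+\cO,\qquad z_2\in-u+\cO,\qquad z_d\in\cO\ \ (d\geq3),\qquad X_\ell\in\cO .
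\]
Also $W_2^{-1}=4\hbar^2/\delta$, while for $\ell\neq2$ the functions $W_\ell^{-1}$ lie in $\cO$ and decay exponentially in $\ell$.

Each $R_k$ is a polynomial in finitely many $z_d$ and $X_d$. We have $|\partial_\ell z_d|\leq1$, and $\partial_\ell X_d$ is $X_d$ or $0$. So in each weight the sums over $\ell$ in \eqref{eq:closed} converge to an element of $\cO[u,\delta^{-1}]$. A hypertree on $m$ vertices satisfies $\sum_I(|I|-1)=m-1$. Hence its term has degree at most $m-1$ in $\delta^{-1}$, and equality requires every label to be $\ell=2$.

Inverting $\Li$ adds finitely many terms $\Psi_c(\cdot)$ with $c\geq2$. These are obtained by setting $t=0$ and replacing $\hbar$ by $\hbar^c$, so they lie in $\cO$ because $\rho^2<1/2$. Thus $\K_k\in\cO[u,\delta^{-1}]$ for $k>0$.

\emph{The leading term.} Order the monomials $\delta^{-a}u^b$ lexicographically in $(a,b)$. We find the largest one that can occur in $\K_k$, together with the value of its coefficient at $(\hbar,t)=(1/2,0)$. At this point $X_1=1/2$ and $4\hbar^2=1$.

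The series $R_2=\sfS_2$ and $R_{11}=\sfS_{11}$ do not involve $X_2$, so $\partial_2$ acts on them as $-\partial/\partial u$. By Lemma \ref{lem:low}, their leading terms are
\begin{equation}\label{eq:lead}
-\frac{u^2}{8}\qquad\text{and}\qquad-\frac{u^{10}}{2^{10}\,10!}.
\end{equation}
These are the leading terms of $\K_2$ and $\K_{11}$.

Let $k=2j\geq4$. Then $m\leq j$, with equality only if every factor is $R_2$. Such a term, with all labels equal to $2$, has degree $j-1$ in $\delta^{-1}$. Its degree in $u$ is at most $2j-\sum_I|I|=j+1-|T|$. So the leading term comes from the hypertree with a single hyperedge, and it is
\begin{equation}\label{eq:even}
-\frac{(j-2)!}{j!}\,\delta^{1-j}\Big(\frac u4\Big)^j .
\end{equation}

Let $k=2j+11\geq13$. Some factor has odd weight, which is at least $11$. So $m\leq j+1$, with equality only for one factor $R_{11}$ and $j$ factors $R_2$. Again the single hyperedge gives the leading term, which is
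\begin{equation}\label{eq:odd}
-\frac{(j-1)!}{j!}\,\delta^{-j}\Big(\frac u4\Big)^j\frac{u^9}{2^{10}\,9!}.
\end{equation}

Let $k=0$. By \eqref{eq:bound}, the terms of \eqref{eq:zero} with $\ell\geq3$ are holomorphic and uniformly $O(\ell^{-2})$, and the same holds for the terms with $c\geq2$ in the inverse of $\Li$. So $\K_0$ agrees, in positive powers of $\hbar$, with an element of $\delta u/(4\hbar^2)+\cO$.

\emph{Coefficients.} By singularity analysis \cite[Chapter VI]{FS}, for $f\in\cO$ and uniformly for small $t$,
\[
[\hbar^{g-1}]\,f\,\delta^{-a}u^b=(2+2t)^{g-1}\Big(f\big(\tfrac1{2+2t},t\big)+o(1)\Big)\gamma_{a,b}(g),
\]
where
\[
\gamma_{a,b}=\frac{g^{a-1}(\log g)^b}{(a-1)!}\ \ (a\geq1),\qquad\gamma_{0,b}=\frac{b(\log g)^{b-1}}{g}\ \ (b\geq1),\qquad\gamma_{-1,1}=-\frac1{g^2}.
\]
Elements of $\cO$ contribute exponentially less. If $\delta^{-a}u^b$ is the leading monomial of $\K_k$, it follows that
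\[
[\hbar^{g-1}]\K_k=(2+2t)^{g-1}\gamma_{a,b}(g)\,\theta_g(t).
\]
Here the $\theta_g$ are holomorphic and uniformly bounded near $t=0$, and $\theta_g(0)$ tends to the nonzero leading coefficient found above. By Cauchy's estimates, the $n$th derivative at $t=0$ is asymptotic to $2^{g-1}g^n\gamma_{a,b}(g)\,\theta_g(0)$.

Inserting the leading term of $\K_0$ and the terms \eqref{eq:lead}--\eqref{eq:odd} gives the stated asymptotics for $\sum_i\chi_{k-2i}(\Pic_{g,n})$. The corresponding sum in weight $k-2$ has smaller order, so $\chi_k(\Pic_{g,n})$ has the same asymptotics. The vanishing for odd $k\leq9$ is part of Corollary \ref{cor:low}.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{cl}
\toprule
$g$ & \multicolumn{1}{c}{$\J_g^2$}\\
\midrule
$2$ & $\displaystyle P_1-\frac{P_1^3}{6P_2^2}-\frac{P_1^2}{2P_3}-\frac{P_1P_2}{2P_4}+\frac{P_2P_3}{6P_6}+L_1\Big(\frac{P_1^2}{P_2}-\frac{P_1^3}{P_2^2}-\frac{P_1^2}{P_3}\Big)$\\
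$3$ & $\displaystyle\frac{P_1^3}{2P_2^2}+\frac{P_1^2}{P_3}+\frac{P_1P_2}{2P_4}-\frac{2P_1^4}{3P_2^3}-\frac{P_1^3}{P_2P_3}-\frac{P_1P_3}{3P_6}+L_1\Big(\frac{P_1^3}{P_2^2}+\frac{P_1^2}{P_3}-\frac{4P_1^4}{3P_2^3}+\frac{P_1P_3}{3P_6}\Big)$\\
\bottomrule
\end{tabular}
\caption{Weight two in genus $2$ and $3$.}\label{table}
\end{table}

\begin{thebibliography}{CLPW}
\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998).
\bibitem[BCPS]{BCPS} J. Bergstr\"om, S. Canning, D. Petersen and J. Schmitt, \emph{Motivic Euler characteristics of moduli spaces of curves}, arXiv:2610.09694.
\bibitem[BFP]{BFP} J. Bergstr\"om, C. Faber and S. Payne, \emph{Polynomial point counts and odd cohomology vanishing on moduli spaces of stable curves}, Ann. of Math. 199 (2024).
\bibitem[Bol]{Bol} S. Boldsen, \emph{Improved homological stability for the mapping class group with integral or twisted coefficients}, Math. Z. 270 (2012).
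\bibitem[Bor]{Bor} M. Borinsky, \emph{On the Euler characteristic of the commutative graph complex and the top weight cohomology of the moduli space of curves}, preprint, 2024.
\bibitem[CFGP]{CFGP} M. Chan, C. Faber, S. Galatius and S. Payne, \emph{The $S_n$-equivariant top weight Euler characteristic of $\M_{g,n}$}, arXiv:1904.06367.
\bibitem[CKS]{CKS} E. Cattani, A. Kaplan and W. Schmid, \emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure}, Invent. Math. 87 (1987).
\bibitem[CLP]{CLP} S. Canning, H. Larson and S. Payne, \emph{The eleventh cohomology group of $\Mbar_{g,n}$}, Forum Math. Sigma 11 (2023).
\bibitem[CLPW]{CLPW} S. Canning, H. Larson, S. Payne and T. Willwacher, \emph{Moduli spaces of curves with polynomial point counts}, arXiv:2410.19913.
\bibitem[ERW]{ERW} J. Ebert and O. Randal-Williams, \emph{Stable cohomology of the universal Picard varieties and the extended mapping class group}, Doc. Math. 17 (2012).
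\bibitem[FS]{FS} P. Flajolet and R. Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.
\bibitem[Get]{Get} E. Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. 96 (1999).
\bibitem[GK]{GK} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998).
\bibitem[Gor]{Gor} E. Gorsky, \emph{The equivariant Euler characteristic of moduli spaces of curves}, Adv. Math. 250 (2014).
\bibitem[K]{K} S. Kannan, \emph{Euler characteristics of the universal Picard stack}, arXiv preprint, February 2026.
\bibitem[KS]{KS} S. Kannan and T. Song, \emph{Virtual Hodge numbers of $\M_{g,n}(\mathbb P^r,d)$: stability and calculations}, preprint.
\bibitem[Kie]{Kiem} Y.-H. Kiem, \emph{Hodge--Deligne polynomials and $S_n$-representations on the cohomology of $\Mbar_{2,n}$}, arXiv:2610.33971.
\bibitem[KoSo]{KoSo} M. Kontsevich and Y. Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).
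\bibitem[Loo]{Loo} E. Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map}, J. Algebraic Geom. 5 (1996).
\bibitem[MW]{MW} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).
\bibitem[MSV]{MSV} L. Migliorini, V. Shende and F. Viviani, \emph{A support theorem for Hilbert schemes of planar curves, II}, arXiv:1508.07602.
\bibitem[PPSW]{PPSW} R. Pandharipande, D. Petersen, J. Schmitt and S. Wood, \emph{Universal compactified Jacobians: cohomological invariance and boundary combinatorics}, arXiv:2604.18377.
\bibitem[PW1]{PW2} S. Payne and T. Willwacher, \emph{The weight two compactly supported Euler characteristic of moduli spaces of curves}, arXiv:2112.13155.
\bibitem[PW2]{PW11} S. Payne and T. Willwacher, \emph{Weight 11 compactly supported cohomology of moduli spaces of curves}, arXiv:2302.04204.
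\bibitem[RW]{RW} O. Randal-Williams, \emph{Resolutions of moduli spaces and homological stability}, J. Eur. Math. Soc. 18 (2016).
\bibitem[Sai]{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).
\end{thebibliography}

\end{document}
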